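\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\e{\varepsilon}
\newcommand\la{\lambda}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Lane-Emden problem in simply connected domains]{Non-degeneracy and sharp local multiplicity of one-spike solutions to the Lane-Emden problem in simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the positive solutions of $-\Delta u=u^p$, with zero Dirichlet data, in a smooth bounded simply connected planar domain. For $p$ large we prove that every one-spike solution is non-degenerate, with no assumption on the Robin function. At most five such solutions concentrate at the same point, and five is attained. Local uniqueness holds at all critical points of the Robin function with Milnor number at most three, and it can fail when the Milnor number is four.
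\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a smooth bounded domain. This paper is about the problem
\begin{equation}\label{LE}
\begin{cases}-\Delta u=u^p,\quad u>0&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}
\end{equation}
for large $p$. A solution is \emph{non-degenerate} if $-\Delta-pu^{p-1}$ has trivial kernel in $H^1_0(\Omega)$.

In convex domains, uniqueness and non-degeneracy were proved for large $p$ in \cite{DGIP19}, and recently for all $p>1$ in \cite{CLPZZ,BCDT}. In other domains there can be many concentrating solutions \cite{EMP}. One then asks whether they are non-degenerate, and how many of them concentrate at a given point.

Write the Green function of $\Omega$ as $G(x,y)=-\frac1{2\pi}\log|x-y|-H(x,y)$. The Robin function, the Kirchhoff-Routh function and the Liouville profile are
\[
R(x)=H(x,x),\qquad \Psi_k(x_1,\dots,x_k)=\sum_iR(x_i)-\sum_{i\ne j}G(x_i,x_j),\qquad U(y)=-2\log\Big(1+\frac{|y|^2}8\Big).
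\]
We will use the following description of the solutions. The last two estimates come from \cite[Theorem 1.4 and Lemma 3.1]{GILY}.

\medskip\noindent\textbf{Theorem A} (\cite{DIP,DGIP18,T,GILY})\textbf{.} \emph{Let $u_p$ solve \eqref{LE}, with $p\to\infty$ and $p\|\nabla u_p\|_2^2$ bounded. Along a subsequence, $p\|\nabla u_p\|_2^2\to8\pi ek$ for an integer $k\ge1$, and $u_p$ concentrates at a critical point of $\Psi_k$. Suppose $k=1$, let $x_p$ be the maximum point and put $\delta_p=(pu_p(x_p)^{p-1})^{-1/2}$. Then $x_p\to x_\infty$ with $\nabla R(x_\infty)=0$, $u_p(x_p)\to\sqrt e$, $p\int u_p^p\to8\pi\sqrt e$, and}
\[
p\Big(\frac{u_p(x_p+\delta_py)}{u_p(x_p)}-1\Big)\to U\quad\text{in }C^2_{loc}(\R^2).
\]
\emph{Moreover, with an absolute constant $c_0>0$,}
\begin{equation}\label{decay}
\delta_p=(c_0+o(1))e^{-2\pi R(x_\infty)}e^{-p/4},\qquad pu_p^{p-1}(x)\le\frac{C\delta_p}{(\delta_p+|x-x_p|)^3}\quad\text{in }\Omega.
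\end{equation}

Accordingly, we call $u$ a \emph{$1$-spike solution} if $p\|\nabla u\|_2^2\le12\pi e$. Least energy solutions are of this kind for large $p$ \cite{RW}.

Grossi, Ianni, Luo and Yan \cite{GILY} proved that solutions concentrating at a \emph{non-degenerate} critical point of $\Psi_k$ are non-degenerate (for $k=1$ see also \cite{DGIP19}), and that they are locally unique when $k=1$. Ianni, Luo and Yan \cite{ILY} obtained local uniqueness for every $k$ under the same hypothesis. Some hypothesis is necessary: in an annulus the rotations of a $1$-spike solution form a continuum of degenerate solutions. For the Gelfand problem, non-uniqueness at degenerate critical points was found in \cite{BGP}.

Our first result removes the hypothesis for $1$-spike solutions in simply connected domains.

\begin{Thm}\label{th1}
Let $\Omega$ be a smooth bounded simply connected domain. There is $p^*>1$ such that for $p\ge p^*$ every $1$-spike solution of \eqref{LE}, in particular every least energy solution, is non-degenerate.
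\end{Thm}

In these domains the energy bound of Theorem A is automatic. Together with \cite[Theorem 1.1]{GILY} this gives a statement about all solutions.

\begin{Cor}\label{cor}
Let $\Omega$ be as in Theorem \ref{th1}. Any sequence of degenerate solutions of \eqref{LE} with $p\to\infty$ has a subsequence concentrating at a degenerate critical point of $\Psi_k$ for some $k\ge2$.
\end{Cor}

In a simply connected domain $R$ has finitely many critical points, and near each of them $R=\mathrm{const}+t^2\pm s^{L+1}$ in suitable coordinates (see Section \ref{s41}). The integer $L\ge1$ is the \emph{Milnor number}, and $L=1$ means non-degeneracy. It can be arbitrarily large, and a general perturbation of $R$ can have $L$ critical points nearby. The number of solutions nevertheless has an absolute bound.

\begin{Thm}\label{th2}
Let $\Omega$ be as in Theorem \ref{th1}, let $x_0$ be a critical point of $R$ with Milnor number $L$, and fix a small ball around $x_0$. For large $p$, the number $n(x_0)$ of $1$-spike solutions with maximum point in this ball does not depend on $p$. Moreover:
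\begin{enumerate}
\item[(i)] $n(x_0)\le5$, and there are $\Omega$ and $x_0$ with $n(x_0)=5$;
\item[(ii)] $n(x_0)=1$ if $L=1$ or $L=3$, and $n(x_0)=0$ if $L=2$;
\item[(iii)] there are $\Omega$ and $x_0$ with $L=4$ and $n(x_0)=2$.
\end{enumerate}
\end{Thm}

The case $L=1$ is the one known from \cite{EMP,GILY}. One may hope that non-degeneracy holds for every $k$ in every domain other than an annulus. We do not prove this: degenerate critical points remain open for $k\ge2$ and for multiply connected domains.

The proofs rest on an expansion of the reduced energy to all exponential orders. Given a conformal map $\varphi$ of the unit disc $\D$ onto $\Omega$ with $\varphi(0)=x$, write
\[
\varphi'(z)=\varphi'(0)\sum_{m\ge0}b_mz^m,\qquad b_0=1,\qquad\text{and recall that}\quad\log|\varphi'(0)|^2=-4\pi R(x).
\]
A monomial $b_{m_1}\cdots b_{m_i}\bar b_{n_1}\cdots\bar b_{n_j}$ has \emph{weight} $w$ if $\sum m_l=\sum n_l=w$. It then depends only on $x$. The \emph{exponent} of a family $t_p$ is $\liminf(-\frac1p\log|t_p|)$, and it is \emph{exact} if the limit exists. Put
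\begin{gather*}
\la_x=\frac x2\quad(0\le x\le1),\qquad\la_x=\frac12+\log\frac{x+1}2\quad(x\ge1),\\
\nu_2=1,\qquad\nu_3=2\la_{3/2},\qquad\nu_m=\la_2+\la_{m-2}\quad(m\ge4).
\end{gather*}
The function $\la$ is increasing and concave, strictly so on $[1,\infty)$. We have $\la_2\approx0.905$, $\la_3\approx1.193$, $\la_4\approx1.416$ and $\nu_3\approx1.446$. The sequence $\nu_m$ is increasing, and $\nu_m>\la_m$, $\nu_m\ge\la_2+\la_{m-2}$ for all $m\ge2$.

\begin{Thm}\label{th3}
Let $\Omega$ be as in Theorem \ref{th1} and let $\Omega'\Subset\Omega$ be an open set containing the critical points of $R$. For large $p$ there is a function $F_p$ on $\Omega'$ whose critical points are in bijection with the $1$-spike solutions, non-degenerate points corresponding to non-degenerate solutions. For any fixed $n$ and $\mathcal A$,
\begin{equation}\label{exp}
F_p=-4\pi R+\sum_{\mathcal M}c_{\mathcal M}(p)\mathcal M+O(e^{-\mathcal Ap})\quad\text{in }C^n(\Omega').
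\end{equation}
The sum is over the monomials of weight between $1$ and some bound depending on $\mathcal A$, and $c_{\mathcal M}=c_{\bar{\mathcal M}}\in\R$. If $\mathcal M$ has weight $w$, then:
\begin{enumerate}
\item[(i)] $c_{\mathcal M}$ has exponent at least $\la_w$.
\item[(ii)] For $\mathcal M=|b_w|^2$, $w\ge2$, we have $c_{\mathcal M}=\kappa_p(w+1)^{-p-2}$ up to an error of exponent at least $2\la_{w/2}$. Here $\kappa_p>0$ is independent of $w$ and $\kappa_p^{1/p}\to2/\sqrt e$.
\item[(iii)] If $\mathcal M\ne|b_w|^2$ contains neither $b_1$ nor $\bar b_1$, then $w\ge4$ and $c_{\mathcal M}$ has exponent at least $\nu_w$. If such an $\mathcal M$ contains $b_w$ or $\bar b_w$, the exponent is larger than $\nu_w$, except for $b_2b_{w-2}\bar b_w$ and its conjugate, where it is exactly $\nu_w$.
\end{enumerate}
\end{Thm}

Thus the main correction to the Robin function is a Dirichlet series in $p$. A degenerate solution would make three terms of a Newton polygon balance. We exclude this by the irrationality of the rational powers of $e$, by elementary arithmetic, and by coefficient inequalities for univalent functions. The reduction itself is of the usual Lyapunov-Schmidt type, as in \cite{EMP}. The use of a difference of Pohozaev identities in Proposition \ref{corr} is taken from \cite[Section 5]{GILY}.

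Section \ref{s2} contains the reduction, and Theorem \ref{th3} is proved in Section \ref{s3}. Section \ref{s4} studies $F_p$ near a degenerate critical point. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s5} and \ref{s6}. One computation is postponed to Appendix \ref{app}. Throughout, $p\to\infty$ along an arbitrary sequence, and we pass to subsequences freely.

\section{Some known facts and the reduction}\label{s2}

\subsection{The radial solution}
Let $W$ be the radial solution of \eqref{LE} in $\D$. Put $r=|z|$, $\e=(pW(0)^{p-1})^{-1/2}$, $a=-W'(1)$ and $\ell=a\log\frac1r$. By Theorem A, $\e\asymp e^{-p/4}$ and $pa\to4\sqrt e$. Integration of the equation gives
\begin{equation}\label{W}
|W'|\le\frac C{p(\e+r)},\qquad0\le\ell-W\le\log\frac1r\int_r^1tW^p\,dt.
\end{equation}
We use the weight $\omega=(\e+r)^2(W+\frac1p)^p$ and the norms $\|f\|_*=\sup(\e+r)^2|f|$, $\|Q\|_\omega=\sup\omega|Q|$. Note that $\|f\|_{L^1}\le Cp\|f\|_*$ and $\|(-\Delta)^{-1}f\|_\infty\le Cp^2\|f\|_*$.

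\begin{Lem}\label{mom}
\emph{(i)} For $d\ge0$, $\|r^d\|_\omega$ and $\int_\D r^dW^p$ have exponent at least $\la_{d/2}$.

\emph{(ii)} For $w\ge2$, $\int r^{2w}W^{p+1}/\int W^{p+1}$ has the form stated in Theorem \ref{th3}(ii).

\emph{(iii)} $W(e^{-p\tau})\to4\sqrt e\,\tau$ locally uniformly for $0<\tau<\frac14$.
\end{Lem}

\begin{proof}
For $r=e^{-p\tau}$ we have $W\le(\sqrt e+o(1))\min\{4\tau,1\}$. So $\frac1p\log(r^d\omega)$ is at most
\[
-d\tau-2\min\{\tau,\tfrac14\}+\tfrac12+\log\big(\min\{4\tau,1\}+\tfrac1p\big)+o(1).
\]
In the limit the maximum is attained at $\tau=\min\{\frac14,\frac1{d+2}\}$ and equals $-\la_{d/2}$. This gives (i).

Next, $\int_\D r^d\ell^{p+1}=2\pi a^{p+1}\Gamma(p+2)(d+2)^{-p-2}$, which has exact exponent $\la_{d/2}$ for $d\ge2$. By \eqref{W},
\[
0\le\int_\D r^{2w}(\ell^{p+1}-W^{p+1})\le\frac{p+1}a\int_\D r^w\ell^{p+1}\int_0^1t^{w+1}W^pdt.
\]
Since $\int W^{p+1}\asymp1/p$, (ii) follows. Finally (iii) follows from \eqref{W} and \eqref{decay}.
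\end{proof}

\subsection{The linear problem}
Fix a smooth cut-off $\chi\ge0$, supported in $[0,1)$ and equal to $1$ near $0$. Put $Z_i=\e^{-3}z_i\chi(r/\e)$, $i=1,2$. Recall that the bounded solutions of $-\Delta\psi=e^U\psi$ in $\R^2$ are spanned by $\partial_1U$, $\partial_2U$ and $\psi_0=\frac{8-|y|^2}{8+|y|^2}$ (see \cite{BP}), and that $\int e^U\psi_0=0$.

\begin{Lem}\label{comp}
Let $0\le V_p\le C\e(\e+r)^{-3}$ and $\e^2V_p(\e y)\to e^U$ locally uniformly. Suppose that
\[
-\Delta\psi=V_p\psi+f,\quad\psi|_{\partial\D}=0,\quad\int Z_i\psi=0,\quad\|\psi\|_\infty=1,\quad p^2\|f\|_*\to0.
\]
Then $\psi(\e\,\cdot)\to c\psi_0$ locally uniformly along a subsequence, and $p\int V_p\psi$ does not tend to $0$.
\end{Lem}

\begin{proof}
The first claim follows from elliptic estimates and the orthogonality conditions. If $p\int V_p\psi\to0$, then $\log(\e+|z|)\int V_p\psi\to0$ uniformly, and Green's formula gives
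\[
2\pi\psi(z)=\int_\D\Big(\log\frac{\e+|z|}{|z-z'|}+\log|1-z\bar z'|\Big)V_p\psi\,dz'+o(1).
\]
The second logarithm contributes $o(1)$. With $y=z/\e$, the first contributes at most $C\int\big|\log\frac{1+|y|}{|y-y'|}\big|(1+|y'|)^{-3}dy'$, which tends to $0$ as $|y|\to\infty$. Hence $c=0$, and then $\|\psi\|_\infty\to0$, a contradiction.
\end{proof}

\begin{Lem}\label{lin}
For large $p$ and $f\in C(\overline\D)$ the problem
\[
-\Delta\psi-pW^{p-1}\psi=f+\sum\tau_iZ_i,\qquad\psi|_{\partial\D}=0,\qquad\int Z_i\psi=0
\]
has a unique solution $(\psi,\tau)$, and $\|\psi\|_\infty+|\tau|\le Cp^2\|f\|_*$. We write $\psi=Sf$.
\end{Lem}

\begin{proof}
Test the equation with $\partial_jW$. We have $p\e\int Z_i\partial_jW\to-c\delta_{ij}$ with $c>0$, and the boundary term is at most $a\|\Delta\psi\|_{L^1}$. By \eqref{W}, $|\tau|\le C(\|f\|_*+\e\|\psi\|_\infty)$.

Suppose now that $\|\psi\|_\infty=1$ and $p^2\|f\|_*\to0$. The function $rW'+\frac2{p-1}W$ solves the homogeneous equation, is $O(1/p)$, and equals $-a$ on $\partial\D$. Testing with it gives $|\int\Delta\psi|\le C\|f+\sum\tau_iZ_i\|_{L^1}=o(1/p)$. Thus $\int pW^{p-1}\psi=o(1/p)$, contrary to Lemma \ref{comp}. Existence follows from the Fredholm alternative.
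\end{proof}

\subsection{The reduced function}
For $\|Q\|_\omega\le e^{-p/10}$ consider
\begin{equation}\label{aux}
-\Delta v=(1+Q)v_+^p+\sum\tau_iZ_i,\qquad v|_{\partial\D}=0,\qquad\int Z_iv=0.
\end{equation}
With $v=W+\psi$ this reads $\psi=S[(1+Q)(W+\psi)_+^p-W^p-pW^{p-1}\psi]$. For $\|\psi\|_\infty\le1/p$ we have $(W+\psi)_+^{p-l}\le p^l(W+\frac1p)^p$. So the derivatives of the bracket of any fixed order, from the norms $\|\psi\|_\infty$, $\|Q\|_\omega$ to the norm $\|\cdot\|_*$, are at most $e^{o(p)}$. By the contraction principle, \eqref{aux} has a unique solution $v_Q$ with $\|v_Q-W\|_\infty\le e^{-p/20}$. The derivatives of $Q\mapsto v_Q$ of any fixed order are at most $e^{o(p)}$, and Lemma \ref{lin} remains true with the potential $p(1+Q)(v_Q)_+^{p-1}$. Set
\[
\mathcal E(Q)=\frac12\int|\nabla v_Q|^2-\frac1{p+1}\int(1+Q)(v_Q)_+^{p+1},\qquad\Phi(Q)=-\frac{p-1}2\log\frac{\mathcal E(Q)}{\mathcal E(0)}.
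\]
Then
\begin{equation}\label{dE}
D\mathcal E(Q)[Q']=-\frac1{p+1}\int Q'(v_Q)_+^{p+1},\qquad\mathcal E(0)=\frac{p-1}{2(p+1)}\int W^{p+1}.
\end{equation}
Hence the derivatives of $\Phi$ of any fixed order are at most $e^{o(p)}$. Also, $\Phi$ is invariant under rotations and reflections of $\D$.

For $x\in\Omega'$ take $\varphi=\varphi_x$ with $\varphi(0)=x$, depending locally smoothly on $x$. Put $Q_x=|\varphi'/\varphi'(0)|^2-1$, which is $O(r)$ together with its $x$-derivatives, and define
\[
F_p(x)=\log|\varphi'(0)|^2+\Phi(Q_x),\qquad u_x=|\varphi'(0)|^{-\frac2{p-1}}\,v_{Q_x}\circ\varphi^{-1}.
\]
Neither depends on the choice of $\varphi$. If $J(u)=\frac12\int_\Omega|\nabla u|^2-\frac1{p+1}\int_\Omega u_+^{p+1}$, then $J(u_x)=\mathcal E(0)e^{-2F_p(x)/(p-1)}$.

\begin{Prop}\label{corr}
For large $p$, $x\mapsto u_x$ is a bijection from the critical points of $F_p$ onto the $1$-spike solutions, and $\dim\ker D^2F_p(x)=\dim\ker J''(u_x)$. The maximum point of $u_x$ is at distance $o(\e)$ from $x$.
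\end{Prop}

\begin{proof}
\emph{Step 1. Critical points.} By elliptic regularity $x\mapsto u_x$ is $C^2$ with values in $H^1_0(\Omega)$. Put $\mathcal Z_{i,x}(u)=\int Z_i\,u\circ\varphi_x$. Then $\mathcal Z_{i,x}(u_x)=0$ and $J'(u_x)=\sum\tilde\tau_i(x)\mathcal Z_{i,x}$.

Differentiating the first identity shows that $\mathcal Z_{i,x}(\partial_{x_j}u_x)$ is a nonzero multiple of $\int Z_i\,\zeta_j\cdot\nabla v_{Q_x}$. Here $\zeta_1,\zeta_2$ are M\"obius vector fields which are independent at $0$. After an integration by parts we may replace $v_{Q_x}$ by $W$ up to a relatively exponentially small error, so this matrix is invertible. Therefore $x$ is critical if and only if $\tilde\tau(x)=0$. In that case $u_x$ is a positive solution, with $p\|\nabla u_x\|_2^2\to8\pi e$.

At such a point $J''(u_x)\partial_{x_j}u_x=\sum\partial_{x_j}\tilde\tau_i\,\mathcal Z_{i,x}$. Hence the span of the $\partial_{x_j}u_x$ is a $J''$-orthogonal complement of $\bigcap_i\ker\mathcal Z_{i,x}$. On the latter space $J''$ is non-degenerate by Lemma \ref{lin}, and on the former it is the Hessian of $J(u_x)$. So the nullities agree. The claim on the maximum point holds because $p\|v_{Q_x}-W\|_\infty\to0$.

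\emph{Step 2. Choice of the centre.} Let $u$ be a $1$-spike solution with maximum point $x_p$. For $x=\varphi_{x_p}(\e\xi)$, Theorem A shows that $p\mathcal Z_{i,x}(u)$ converges in $C^1_{loc}$, as a function of $\xi$, to $\sqrt e\int y_i\chi(|y|)U(y+\xi)dy$, for a suitable choice of $\varphi_x$. The limit has a non-degenerate zero at $\xi=0$. So in a small fixed ball there is exactly one $\xi$ with $\mathcal Z_{i,x}(u)=0$, and $\xi\to0$. This gives injectivity. It remains to prove that $u=u_x$ for this $x$.

\emph{Step 3. Surjectivity.} The function $v=|\varphi_x'(0)|^{2/(p-1)}u\circ\varphi_x$ solves \eqref{aux} with $Q=Q_x$ and $\tau=0$. Suppose that $\delta=\|v-W\|_\infty>e^{-p/20}$, and put $\psi=(v-W)/\delta$. By \eqref{decay}, $\delta_p/|\varphi_x'(0)|=(1+o(1))\e$. So Lemma \ref{comp} applies with $V_p=(v^p-W^p)/(v-W)$ and $f=Qv^p/\delta$, and $\|f\|_*\le C\e/\delta$. The Pohozaev identity reads
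\begin{equation}\label{poh}
\frac12\int_{\partial\D}(\partial_\nu v)^2=\frac1{p+1}\int_\D\big(2(1+Q)+z\cdot\nabla Q\big)v^{p+1}.
\end{equation}
Subtract the same identity for $W$, and use $\int(1+Q)v^pW=\int W^pv$. This gives
\[
\frac12\int_{\partial\D}(\partial_\nu v+\partial_\nu W)\partial_\nu\psi=\frac2{p+1}\int(v^p+W^p)\psi+O(\e/\delta)=o(p^{-2}),
\]
because $\int e^U\psi_0=0$. By the Poisson formula, $-\partial_\nu\psi=\frac1{2\pi}\int V_p\psi+O(p\e/\delta)$ uniformly on $\partial\D$. The function $-\partial_\nu v-\partial_\nu W$ is positive, with integral of order $1/p$. Hence $\int V_p\psi=o(1/p)$, contrary to Lemma \ref{comp}. So $v=v_{Q_x}$.
\end{proof}

\section{The asymptotic expansion of the reduced function}\label{s3}

\begin{proof}[Proof of Theorem \ref{th3}]
In view of Proposition \ref{corr}, only the expansion remains.

\emph{Step 1. Taylor's formula.} Expand $Q_x=\sum_{m+n\ge1}b_m\bar b_nz^m\bar z^n$ to a high finite order. By Lemma \ref{mom}, a term or remainder of degree $d$ has $\|\cdot\|_\omega$-norm of exponent at least $\la_{d/2}$, and so have its $x$-derivatives. Taylor's formula for $\Phi$ now gives \eqref{exp}. The invariance of $\Phi$ leaves only monomials having a weight, with $c_{\mathcal M}=c_{\bar{\mathcal M}}$ real.

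The coefficient $c_{\mathcal M}$ is a finite sum of terms $\frac1{j!}D^j\Phi(0)[z^{m_1}\bar z^{n_1},\dots,z^{m_j}\bar z^{n_j}]$ with degrees $d_i=m_i+n_i$ and $\sum d_i=2w$. Such a term has exponent at least $\sum\la_{d_i/2}\ge\la_w$. This proves (i).

By \eqref{dE}, $j=1$ produces only $|b_w|^2$, with the coefficient computed in Lemma \ref{mom}(ii). The only other contribution to $|b_w|^2$ has $j=2$ and $d_1=d_2=w$. This proves (ii).

In (iii) all $d_i\ge2$, and clearly $w\ge4$. By concavity, the terms with $j\ge3$ have exponent at least $1+\la_{w-2}>\nu_w$. The terms with $j=2$ and $d_1,d_2\ge5$ also have exponent larger than $\nu_w$. If one factor is $|b_2|^2$, then $\mathcal M=|b_2|^2|b_{w-2}|^2$ and the exponent is at least $\nu_w$. Up to conjugation we are left with
\[
D^2\Phi(0)[z^l,z^{w-l}\bar z^w]=\frac{p-1}{2\mathcal E(0)}\int_\D r^{2w-l}W^p\psi_l,\qquad l\in\{2,3,4\},\quad w\ge l+2.
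\]
Here $S(z^lW^p)=(z/r)^l\psi_l(r)$, and no multiplier occurs since $l\ge2$.

\emph{Step 2. Upper bound.} In the variable $t=\log r$,
\[
-\psi_l''+(l^2-\mu)\psi_l=r^{l+2}W^p,\qquad\mu=pr^2W^{p-1},
\]
with $\psi_l=0$ at $t=0$ and $t=-\infty$. By Theorem A, $\mu\le\min\{2+o(1),C\e/r\}$. So the maximum principle holds and $\psi_l>0$. Also $\mu\le\frac52\frac{K\e}{r+K\e}$ for a large constant $K$.

Take $\Psi=r^{-1+1/p}/(r+K\e)$. Then $\Psi'/\Psi=\sigma-2$, where $\sigma=\frac1p+\frac{K\e}{r+K\e}$ is decreasing, and
\[
-\Psi''+(l^2-\mu)\Psi\ge\big(\sigma(4-\sigma)-\tfrac52\sigma\big)\Psi\ge\frac{\Psi}{4p}.
\]
Hence $\psi_l\le4p\Psi\sup(r^{l+2}W^p/\Psi)\le Cp\,r^{-2}\|r^{l+2}\|_\omega$. So the term in question has exponent at least $\la_{1+l/2}+\la_{w-1-l/2}$. This equals $\nu_w$ for $l=2$, and it is larger for $l=3,4$.

\emph{Step 3. Lower bound.} Since $\mu\psi_2\ge0$, the function $\psi_2$ is at least the Green potential of $r^4W^p$ for $-\partial_t^2+4$. For $r<r'$ the Green kernel is $\frac14(r/r')^2(1-r'^4)$. Restrict the source to $r\in[\frac12,1]e^{-p/6}$ and the outer integral to $r'\in[1,2]e^{-p/(2w-2)}$. By Lemma \ref{mom}(iii) the result has exact exponent $\la_2+\la_{w-2}$. This proves (iii).
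\end{proof}

\section{The reduced function near a degenerate critical point}\label{s4}

\subsection{The Riemann map along the degenerate direction}\label{s41}
Let $\varphi$ move with velocity $(\alpha+i\beta z-\bar\alpha z^2)\varphi'$, where $\alpha\in\mathbb C$, $\beta\in\R$. Comparing coefficients, $\log|\varphi'(0)|^2$ has derivative $2\Re(\alpha b_1)$, and
\begin{equation}\label{flow}
b_m'=(m+1)(\alpha b_{m+1}-\bar\alpha b_{m-1})+im\beta b_m-\alpha b_1b_m.
\end{equation}
So the critical points of $F_0:=-4\pi R$ are given by $b_1=0$. The Hessian there is $4(\Re(\alpha^2b_2)-|\alpha|^2)$, and it is degenerate if and only if $|b_2|=1$.

Fix a degenerate critical point $x_0$ and rotate so that $b_2=1$. The equations $\Im b_1=\Im b_2=0$ define an analytic curve $\varphi_s$ of conformal maps. We parametrize it so that $\alpha=1+i\gamma(s)$, $\beta=\beta(s)$. By \eqref{flow} with $m=1$,
\begin{equation}\label{b2}
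b_2=1+\tfrac12(b_1'+b_1^2),\qquad\gamma=-\frac{\beta b_1}{2+2b_2-b_1^2}.
\end{equation}
Let $\varphi_{s,t}$ be obtained from $\varphi_s$ by moving for time $t$ with $\alpha=i$, $\beta=0$. Then $(s,t)\mapsto\varphi_{s,t}(0)$ is a chart at $x_0$, in which
\[
\partial_tF_0(s,0)=0,\qquad\partial_t^2F_0(0,0)=-8,\qquad\partial_sF_0(s,0)=2b_1(s).
\]

The critical points are isolated, a classical fact with a short proof. Otherwise, by the above and analyticity, the non-isolated ones would form a nonempty compact one-dimensional manifold. One of its components would bound a subdomain of $\Omega$. This contradicts $\Delta R>0$ by the divergence theorem. Hence
\[
b_1=As^L+\cdots,\qquad\beta=\beta_0+Bs^j+\cdots,
\]
where $A\ne0$, $L\ge2$ is the Milnor number, and either $B\ne0$, $j\ge1$, or $\beta$ is constant and $j=\infty$.

Solve \eqref{flow} recursively for $b_{m+1}$. By induction, for $m\ge3$:
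\begin{itemize}
\item $b_m$ is an analytic function of $b_1,\dots,b_1^{(m-1)}$ and $\beta,\dots,\beta^{(m-3)}$, and changing $\beta$ to $-\beta$ conjugates it;
\item where $b_1=b_1'=0$, the highest derivatives enter as $\frac1{m!}(b_1^{(m-1)}-4i\beta^{(m-3)})$;
\item if $b_1\equiv0$, then $b_m$ is a polynomial in $\beta,\beta',\dots$, and in each monomial the number of factors plus the number of derivatives is at most $m-2$.
\end{itemize}
Let $b_m^0$ be the values for $b_1\equiv0$, $\beta\equiv\beta_0$. Then
\begin{equation}\label{rec}
b_1^0=0,\qquad b_2^0=1,\qquad b_{m+1}^0=b_{m-1}^0-i\beta_0\tfrac m{m+1}b_m^0.
\end{equation}
So $b_m^0\in i^m\R$, and two consecutive terms never both vanish. Put $N=\min\{L+1,j+3\}$. There is $d\ne0$, with $\Re d\ne0$ if and only if $N=L+1$ and $\Im d\ne0$ if and only if $N=j+3$, such that
\begin{equation}\label{dev}
b_m=b_m^0+\binom Nmd\,s^{N-m}+O(s^{N-m+1}),\qquad3\le m\le N-1.
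\end{equation}
The same holds for $m=2$ with $\Re d$ in place of $d$, and $b_N(0)=b_N^0+d$. Put
\[
g_m=|b_m|^2,\qquad T_m=\Re(b_2b_{m-2}\bar b_m),\qquad\xi_m=\Re(\bar b_m^0d).
\]

The \emph{level} of a function of the $b_m$ and $\bar b_m$ is the largest index on which it depends. Let $k_*$ be the order of vanishing of $(\beta^2)'$ at $s=0$. Thus $k_*=j-1$ if $\beta_0\ne0$, and $k_*=2j-1$ if $\beta_0=0$. Put $\rho=1$ in the first case and $\rho=2$ in the second.

Let $T$ be analytic, of level $m\ge2$, and invariant under $b\mapsto\bar b$. When $b_1\equiv0$ it is even in $\beta$. Therefore $\frac d{ds}T(b(s))$ vanishes at $0$ to order at least
\begin{equation}\label{ord}
o_m=\min\{L-m,\;k_*-\rho(m-3)\}\quad(m\ge3),\qquad o_2=L-2.
\end{equation}
Moreover $g_3=\frac49\beta^2+O(s^{L-2})$. So $g_3'$ has order exactly $k_*$ if $k_*<L-3$.

\begin{Lem}\label{types}
There are integers $k_0\in\{0,1,2,3\}$, called the \emph{type} of $x_0$, and $2\le w_0\le N-1$, such that $g_{w_0}'$ has order exactly $k_0$ and $o_m\ge k_0+w_0-m$ for $2\le m\le N-1$. Moreover:
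\begin{enumerate}
\item[(a)] In types $2$ and $3$, $T'_{w_0+2}$ has order exactly $k_0-2$, and $g'_{w_0+2}$ has larger order. If in addition $k_*<L-3$, then $\beta_0\ne0$, $\Re d=0$, $w_0$ is odd, $b^0_{w_0+2}=0$ and $k_*=N-4=k_0+w_0-3$.
\item[(b)] In type $2$, $w_0=N-3$, $g'_{N-2}=O(s^2)$, and $g'_{N-1}$ has order exactly $1$.
\item[(c)] In type $3$, $b_m(0)\in i^m\R$ for $m\le N$. Either $w_0=N-4$, or $w_0=N-3$ and $b_N(0)\ne0$.
\end{enumerate}
\end{Lem}

\begin{proof}
\emph{Case 1: $\beta_0\ne0$ or $\Re d\ne0$.} Then $\xi_2\ne0$, or else $N\ge4$ and $\xi_3\ne0$. Let $w_0$ be the largest $m\le N-1$ with $\xi_m\ne0$, and put $k_0=N-1-w_0$. The first assertions follow from \eqref{dev} and \eqref{ord}.

Suppose $k_0\ge2$. Then $\beta_0\ne0$, since otherwise $\xi_m=\Re d\ne0$ for all even $m$. The numbers $b^0_{N-1}$ and $b^0_{N-2}$ are orthogonal to each other and to $d$, so exactly one of them vanishes.

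If $b^0_{N-1}=0$, then $d\in i^{N-1}\R$, and $b^0_{N-3}\ne0$ by \eqref{rec}. So $k_0=2$.

If $b^0_{N-2}=0$, then $N\ge6$, $d\in i^N\R$, $\xi_{N-3}=0$, and $b^0_{N-4}\ne0$. So $k_0=3$.

In both cases $b^0_{w_0+2}=0$, and the leading coefficient of $T_{w_0+2}$ is a positive multiple of $\xi_{w_0}$. The remaining claims follow from \eqref{dev}, noting that $k_*<L-3$ means $j+3<L+1$.

\emph{Case 2: $\beta_0=\Re d=0$.} Now $N=j+3\le L$ and $o_m\ge N-m$. Also $b^0_m$ is $1$ for even $m$ and $0$ for odd $m$, so $g'_{N-1}(0)=0$. If $g''_{N-1}(0)\ne0$, take $w_0=N-1$ and $k_0=1$.

Otherwise, since $b'_{N-1}(0)=Nd$, the number $N\ge5$ is odd and $\Re b''_{N-1}(0)=-N^2|d|^2\ne0$. The nonconstant terms of $\Re b_m$ that do not involve $b_1$ have at least two factors $\beta^{(l)}$. So they are $O(s^{2j+4-m})$, which is $O(s^4)$ for $m=N-1$. Therefore $\Re b''_{N-1}(0)\ne0$ forces $L=N$.

It follows that $g_{N-3}=1+2b_1^{(N-4)}/(N-3)!+O(s^5)$ has a derivative of order exactly $3$. Take $w_0=N-3$ and $k_0=3$. Since $b_2$ and $b_{N-3}$ are $1+O(s^3)$, we get $T''_{N-1}(0)=\Re b''_{N-1}(0)\ne0$. Finally $b_N(0)=d$, and $k_*=2N-7\ge L-3$.
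\end{proof}

\subsection{Reduction to one variable}
By \eqref{exp}, the equation $\partial_tF_p=0$ defines $t=t_p(s)$ near $x_0$. Put
\[
h_p(s)=\frac d{ds}F_p(s,t_p(s))=\sum_{k\le L}h_ks^k+O(s^{L+1}).
\]
The critical points of $F_p$ near $x_0$ are the zeros of $h_p$, and the non-degenerate ones are the simple zeros. We have $h_p\to2b_1$ in $C^{L+1}$. Let $e_k\in[0,\infty]$ be the exponent of $h_k$, which is exact along a subsequence. Then $h_L\to2A$, and $e_k\ge\frac12$ for $k<L$.

\begin{Lem}\label{terms}
For $k\le L-2$, up to an error $O(e^{-\mathcal Ap})$, $h_k$ is the coefficient of $s^k$ in the derivative of a finite sum of the following terms.
\begin{itemize}
\item The \emph{principal terms} $\kappa_p(w+1)^{-p-2}g_w$, $w\ge2$, of exact exponent $\la_w$.
\item \emph{Secondary terms} $t_pT(b(s))$, with $T$ analytic and invariant under $b\mapsto\bar b$ and under $\iota:b_m\mapsto(-1)^m\bar b_m$. If $T$ has level $m$, then $t_p$ has exponent at least $\nu_m$. For $m\ge4$ equality holds for $T=T_m$, where the exponent is exact, and for no other term of level $m$ except possibly $g_4$.
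\end{itemize}
\end{Lem}

\begin{proof}
Expand the critical value of $t\mapsto F_0+\sum c_{\mathcal M}\Re\mathcal M$ in powers of the $c_{\mathcal M}$. By \eqref{flow}, $\partial_t$ acts on polynomials in $b,\bar b$, raises the level by at most one, and commutes up to sign with the two involutions.

The coefficient of $c_{\mathcal M_1}\cdots c_{\mathcal M_l}$ is a polynomial in $1/\partial_t^2F_0$, in $\partial_t^i\Re\mathcal M_1,\dots,\partial_t^i\Re\mathcal M_l$ with $i\le l-1$, and in $\partial_t^iF_0$ with $2\le i\le l$. So it is an invariant function of $b(s)$ of level $m\le w+l-1$, where $w$ is the largest weight. Setting $b_1=0$ in this function changes it by $O(s^L)$, which does not affect $h_k$ for $k\le L-2$.

For $l=1$ we obtain the monomials without $b_1$, and Theorem \ref{th3} applies. The errors in its part (ii) are counted as secondary terms. Their exponent $2\la_{w/2}$ equals $\nu_w$ for $w\le4$ and is larger for $w\ge5$.

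Let $l\ge2$. When $b_1=0$, the point $t=0$ is critical for $F_0+c|b_1|^2$ for every $c$. So a nonzero term has at least two factors of weight at least $2$. Its exponent is at least
\[
\la_2+\la_w+\tfrac{l-2}2\ge\max\{2\la_2,\;\la_2+\la_{m-1}\}>\nu_m.\qedhere
\]
\end{proof}

We say that $h_k$ is \emph{principal} if $h_k=(C+o(1))\kappa_pn_k^{-p}$ for some $C\ne0$ and some integer $n_k$. Then $e_k=\la_{n_k-1}$. Lemmas \ref{types} and \ref{terms}, together with $\nu_m>\la_m$, give the following facts.
\begin{itemize}
\item[(H1)] $h_{k_0}$ is principal with $n_{k_0}=w_0+1$. If $w_0=2$, then $k_0=L-2$, and $h_{k_0}$ has the sign of $A$ by \eqref{b2}.
\item[(H2)] If $k_*<L-3$, then $h_{k_*}$ is principal with $n_{k_*}=4$.
\item[(H3)] In type $2$, $h_1$ is principal with $n_1=N$. Here we use $\nu_{N-2}>\la_{N-1}$ for $N\ge5$.
\item[(H4)] In types $2$ and $3$, only levels $m\ge w_0+2$ contribute to $h_{k_0-2}$, and the secondary terms add up to a quantity of exact exponent $\la_2+\la_{w_0}$. This number is not of the form $\la_w$ with $w\ge2$ an integer, because $\sqrt e$ is irrational. So $e_{k_0-2}$ is the minimum of $\la_2+\la_{w_0}$ and the exponent of the first principal term that contributes.
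\end{itemize}
In particular, in every type $e_0$ or $e_1$ is finite.

\subsection{Dominant indices}
A \emph{scale} is a sequence $0<\sigma_p\to0$. Along a subsequence, $-\frac1p\log\sigma_p\to\theta\in[0,\infty]$ and
\begin{equation}\label{P}
\frac{h_p(\sigma_pX)}{\max_{k\le L}|h_k|\sigma_p^k}\to P(X)=\sum_{k\in I}\eta_kX^k\quad\text{in }C^{L+1}_{loc}(\R),\qquad\eta_k\ne0.
\end{equation}
The elements of $I$ are the \emph{dominant} indices. If $\theta=0$ then $I=\{L\}$, and if $\theta=\infty$ then $I\subset\{0,1\}$. Otherwise put $E=\min_k(e_k+k\theta)$, so that $e_k+k\theta=E$ on $I$.

\begin{Lem}\label{dom}
Let $0<\theta<\infty$.

\emph{(a)} If $k\in I$ and $k_0<k<L$, then $k=k_*$, $w_0>3$, $\theta\le\log\frac54$ and $L-k_*\ge6$.

\emph{(b)} In type $3$, $2\notin I$, and the secondary terms of $h_0$ have exponent larger than $E+\la_2-2\theta$.
\end{Lem}

\begin{proof}
(a) Since $L-w_0\ge k_0$, concavity gives
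\begin{equation}\label{conc}
\la_m+(L-m)\theta>\min\{L\theta,\;\la_{w_0}+k_0\theta\}\ge E\qquad\text{for }0<m<w_0.
\end{equation}
The case $m=1$ excludes $k=L-1$.

Let $k_0<k\le L-2$, and consider a term of level $m$ contributing to $h_k$. Its exponent is at least $\la_m$. If $m\ge w_0$, then $\la_m+k\theta>E$. If $m<w_0$ and $k\ge L-m$, the same holds by \eqref{conc}. By \eqref{ord} we are left with $3\le m<w_0$ and $k\ge k_*-\rho(m-3)$.

Here $\la_3+k_*\theta\ge E$, by (H2) if $k_*<L-3$, and with strict inequality by \eqref{conc} otherwise. Also $\la_{w_0}+(k_*-\rho(w_0-3))\theta\ge E$. By strict concavity, $\la_m+k\theta>E$ unless $m=3$ and $k=k_*<L-3$.

In that last case, $k_*\in I$ gives $\theta\le(\la_{w_0}-\la_3)/(w_0-3)\le\log\frac54$ and $(L-k_*)\theta\ge\la_3$. Hence $L-k_*\ge6$.

(b) Let $N'>N$ be the first index with $b_{N'}(0)\notin i^{N'}\R$. By \eqref{flow}, $d/ds$ is a vector field in the variables $b_m$, which raises the level by at most one and changes sign under $\iota$. So an $\iota$-invariant term of level $m$ contributes to $h_k$, for even $k$, only if $m\ge N'-1-k$.

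If $N'=\infty$, then $e_0=e_2=\infty$ and there is nothing to prove. Otherwise $e_2\ge\la_{N'-3}$, and the secondary terms of $h_0$ have exponent at least $\la_2+\la_{N'-3}$. It thus suffices to prove that
\begin{equation}\label{star}
E<\la_{N'-3}+2\theta.
\end{equation}
Put $n=w_0+1\le N'-3$ and $m=N'-1$.

Suppose $b_m(0)\ne0$. Then $g_m'(0)=2(m+1)\Re\big(\bar b_m(b_{m+1}-b_{m-1})\big)(0)\ne0$, so $e_0=\la_m$. Hence $E\le\frac23(\la_{w_0}+3\theta)+\frac13\la_m$, and \eqref{star} follows from $n^2N'<(N'-2)^3$.

Suppose $b_m(0)=0$. Then $g_m''(0)=2|b_m'(0)|^2>0$, so $e_1\le\la_m$ by (H4). Also $n\le N'-4$ by Lemma \ref{types}(c). Hence $E\le\frac12(\la_{w_0}+3\theta)+\frac12(\la_m+\theta)$, and \eqref{star} follows from $nN'<(N'-2)^2$.
\end{proof}

The next lemma uses the global univalence of $\varphi$. It is proved in Appendix \ref{app}.

\begin{Lem}\label{univ}
In types $2$ and $3$, suppose that $k_0<k_*<L$, that $k_*$ is dominant at some scale, and that $h_{k_0}h_{k_*}<0$. Then $k_0$ is not dominant at any scale.
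\end{Lem}

\section{Non-degeneracy of the $1$-spike solutions}\label{s5}

\begin{proof}[Proof of Theorem \ref{th1}]
Since $F_p\to F_0$ in $C^2$, it suffices to show that $h_p$ has no multiple zero near a degenerate critical point $x_0$. Suppose that $s_p$ is one. Then $s_p\to0$, and $s_p\ne0$ because $e_0$ or $e_1$ is finite. At the scale $|s_p|$, the polynomial $P$ in \eqref{P} has a nonzero real multiple root. Hence $|I|\ge3$ and $0<\theta<\infty$.

\emph{Step 1. The form of the dominant coefficients.} We first show that $\theta\le\la_2/2$. If $L\in I$, then
\begin{equation}\label{thL}
\theta\le\frac{\la_{w_0}}{L-k_0}\le\frac{\la_{w_0}}{w_0}\le\frac{\la_2}2.
\end{equation}
If $I$ contains an index strictly between $k_0$ and $L$, we use Lemma \ref{dom}(a). Otherwise $k_0\ge2$ and $k_0\in I$, and (H4) gives $2\theta\le e_{k_0-2}-\la_{w_0}\le\la_2$.

In type $1$, the secondary terms of $h_0$ have level at least $w_0+1$. So their exponent is at least $\la_2+\la_{w_0-1}>\la_{w_0}+\la_2/2\ge E$. In type $3$, the secondary terms of $h_0$ have exponent larger than $E$ by Lemma \ref{dom}(b). Together with (H1)--(H4), this shows that $h_k$ is principal for every $k\in I\setminus\{L\}$. The only possible exception is $k=k_0-2$, with $e_k=\la_2+\la_{w_0}$.

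So for $k\in I$ we have $e_k=j_k/2+\log q_k$ with $q_k$ rational. Here $j_L=0$, $j_k=1$ if $h_k$ is principal, and $j_k=2$ in the exceptional case. The points $(k,e_k)$, $k\in I$, are collinear, and $e^x$ is irrational for rational $x\ne0$. Hence the points $(k,j_k)$ are collinear too.

\emph{Step 2. The exceptional case does not occur.} If it does, the $j_k$ are distinct, so $I$ consists of $k_0-2$, $L$ and their midpoint. Comparing $k_0-2$ with $k_0$ gives $\theta\ge\la_2/2$. Then equality holds in \eqref{thL}, so $w_0=2$ and $I=\{L-4,L-2,L\}$. By (H1), $\eta_L\eta_{L-2}>0$. Then $X^{4-L}P(X)$ has no nonzero real critical point, a contradiction.

Consequently all $j_k$ equal $1$. So $L\notin I$, and every dominant coefficient is principal.

\emph{Step 3. No dominant index exceeds $k_0$.} Otherwise $k_*\in I$ and $\theta\le\log\frac54$. The numbers $n_k=4e^{(k_*-k)\theta}$, $k\in I$, are integers. Let $g$ be the greatest common divisor of the differences $k_*-k$. Since two elements of $I$ are at most $k_0$, we have $g\le3$.

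Then $q=e^{g\theta}$ is rational, $1<q\le(\frac54)^3<2$, and $4q^l$ is an integer for $l=\max_I(k_*-k)/g\ge2$. This forces $q=\frac32$ and $l=2$. So $g\ge2$ and $I=\{k_*-2g,k_*-g,k_*\}$, with $n_k=9,6,4$.

Thus the type is $2$ or $3$. The middle index is $k_0$ by Lemma \ref{dom}(b), so $w_0=5$, and $g=2$ by Lemma \ref{types}(a). A nonzero real multiple root of $P$ now requires $\eta_{k_0}\eta_{k_*}<0$. This contradicts Lemma \ref{univ}.

\emph{Step 4. The remaining case.} We are left with $I=\{0,1,k_0\}$, $k_0\in\{2,3\}$. Then $e^\theta=n_0/n_1$ is rational and lies in $(1,2)$. We claim that
\begin{equation}\label{big}
w_0\ge3,\qquad\theta>\la_{w_0}/w_0.
\end{equation}
In type $2$, $n_0=N^2/(N-2)$ is an integer and $N\ge5$. So $N=6$, $w_0=3$, and $\theta=\log\frac32>\la_3/3$.

In type $3$, let $q\ge2$ be the denominator of $e^\theta$. Since $n_0=(w_0+1)e^{3\theta}$, the number $q^3$ divides $w_0+1$. Hence
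\[
\frac{\la_{w_0}}{w_0}\le\frac{3\log q}{q^3-1}<\frac1{q+1}<\log\Big(1+\frac1q\Big)\le\theta.
\]
This proves \eqref{big}.

Now put $s=e^{-\theta p}X$. The contribution of $T_{w_0+2}$ to $h_{k_0-2}s^{k_0-2}$ has exact exponent
\[
E^*=\la_2+\la_{w_0}+(k_0-2)\theta=E+\la_2-2\theta.
\]
All other secondary contributions have larger exponent, for the following reasons. A term of level $m<w_0+2$ contributes with exponent at least $\la_2+\la_{m-2}+(k_0+w_0-m)\theta$, which exceeds $E^*$ by \eqref{big} and concavity. For $m\ge w_0+2$ and $k\ge k_0-2$ we use Lemma \ref{terms}. For $k<k_0-2$ we use Lemma \ref{dom}(b).

Furthermore, since $\theta<\frac12$, the part of $h_p$ of order at least $L-1$ equals $(2A+o(1))s^L$, of exact exponent $L\theta$. The numbers $E^*-E$ and $L\theta-E$ are nonnegative. They have the forms $\frac12+\log q'$ and $-\frac12+\log q''$ with $q',q''$ rational. So they are positive and distinct.

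Dividing by $\kappa_pn_0^{-p}$ and taking $\mathcal A$ large, we find that $h_p$ becomes
\[
\mathcal B_p(X)+r_p\,(X^k+o(1))\quad\text{in }C^1_{loc},\qquad\mathcal B_p=P_0+\sum_iq_i^{-p}P_i.
\]
Here the finite sum $\mathcal B_p$ collects the principal terms. The $P_i$ are fixed polynomials, $P_0$ is a trinomial, and the $q_i>1$ are rational. The factor $r_p\to0$ has an exact exponent which is not the logarithm of a rational number.

The points $X_p=e^{\theta p}s_p$ converge to a root $X_0\ne0$ of $P_0$. This root is exactly double, since a trinomial has no nonzero triple root. So $\mathcal B_p$ has a unique critical point $\hat X_p$ near $X_0$. The critical value $\mathcal B_p(\hat X_p)$ is a convergent power series in the $q_i^{-p}$. Hence it either vanishes identically, or its exact exponent is the logarithm of a rational number.

On the other hand, $h_p'(s_p)=0$ gives $X_p-\hat X_p=O(r_p)$. Then $h_p(s_p)=0$ gives $\mathcal B_p(\hat X_p)=-r_p(X_0^k+o(1))$. This is a contradiction.
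\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Kamburov and Sirakov \cite{KS} proved that $\|u\|_\infty\le C(\Omega)$ for all solutions with $p\ge2$. We repeat on the disc the Pohozaev argument they use in star-shaped domains. For a fixed conformal map $\varphi$, put $v=u\circ\varphi$ and $1+Q=|\varphi'|^2$. Then \eqref{poh} and the Cauchy-Schwarz inequality give $(\int u^p)^2\le\frac Cp\int u^{p+1}\le\frac Cp\int u^p$. So $p\|\nabla u\|_2^2=p\int u^{p+1}\le C$, and Theorem A applies. Theorem \ref{th1} excludes $k=1$, and \cite[Theorem 1.1]{GILY} excludes non-degenerate critical points of $\Psi_k$.
\end{proof}

\section{Local uniqueness and multiplicity}\label{s6}

The examples rely on the following construction.

\begin{Lem}\label{real}
Fix $C_0>0$. Let $\beta_0>0$ be small and $2\le n\le C_0/\beta_0$. Every vector sufficiently close to $(b_1^0,\dots,b_n^0)$ is the vector $(b_1,\dots,b_n)$ of a conformal map onto a smooth bounded domain.
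\end{Lem}

\begin{proof}
Let $z_\pm\in\partial\D$ be the zeros of $\zeta=1+i\beta_0z-z^2$. The function $\tau=\int_0^zdz/\zeta$ maps $\D$ conformally onto a strip, and $e^{i\beta_0\tau}/\zeta=\sum b_m^0z^m$ by \eqref{rec}. Define $\tilde\tau$ by $\tilde\tau(0)=0$ and
\[
\zeta\tilde\tau'=\big(1-(z/z_+)^{n+1}\big)^{1/2}\big(1-(z/z_-)^{n+1}\big)^{1/2}.
\]
Then $\Re(\tilde\tau'/\tau')>0$. Since the strip is convex, $\tilde\tau$ is univalent. If $\delta=\min|z-z_\pm|$, then $|\tilde\tau'|\le C\min\{1/\delta,\sqrt{n/\delta}\}$. So $|\tilde\tau|\le C\log n<\pi/\beta_0$. Therefore $\varphi=e^{i\beta_0\tilde\tau}/(i\beta_0)$ is bounded and univalent, with coefficients $b_1^0,\dots,b_n^0$.

For small polynomials $q$, the maps $\varphi+q\circ\varphi$ are univalent, and their coefficient vectors fill an open neighbourhood. Given a vector $(b_m)$ in it, choose $\varrho<1$ so close to $1$ that $(\varrho^{-m}b_m)$ is also in it. If $f$ realizes the latter vector, then $f(\varrho z)$ is the required map.
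\end{proof}

By Section \ref{s41}, when $b_1(0)=0$ and $b_2(0)=1$, the values $b_3(0),\dots,b_n(0)$ are in triangular bijection with the derivatives of $b_1(s)$ and $\beta(s)$ at $0$ of orders up to $n-1$ and $n-3$. So we may prescribe $b_1=As^L$ and $\beta=\beta_0+Bs^j$ up to these orders, for any sufficiently small $A$ and $B$.

\begin{proof}[Proof of Theorem \ref{th2}]
The function $F_p$ depends continuously on $p$ in $C^2$. Its critical points are non-degenerate and stay close to those of $R$. So $n(x_0)$ is constant for large $p$. If $L=1$, it equals $1$. Let $L\ge2$.

\emph{Step 1. The upper bound.} Along a subsequence, divide the nonzero zeros of $h_p$ into groups of comparable size. By Rolle's theorem, each group has at most as many elements as the polynomial $P$ of its scale has nonzero real roots, counted with multiplicity.

Let $\mathcal I$ be the union of the corresponding sets $I$. If $\sigma_p\ll\sigma_p'$, then $\max I\le\min I'$. So by Descartes' rule, the number of nonzero zeros is at most a sum over the pairs $k<k'$ of consecutive elements of $\mathcal I$. A pair counts
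\[
1\ \text{ if }k'-k\text{ is odd},\qquad2\ \text{ if }k'-k\text{ is even and }h_kh_{k'}<0,\qquad0\ \text{ otherwise}.
\]
If $s=0$ is a zero, we add $1$, and in that case $0\notin\mathcal I$.

By Lemma \ref{dom}, $\mathcal I\subset\{0,1,k_0,k_*,L\}$. If $\mathcal I$ has at most one element strictly between $1$ and $L$, the total is at most $1+2+2=5$. Otherwise the type is $2$ or $3$, and $k_0<k_*<L$ both belong to $\mathcal I$. Then $k_*-k_0=w_0-3$ is even by Lemma \ref{types}(a), and $h_{k_0}h_{k_*}>0$ by Lemma \ref{univ}. This pair counts $0$, and the total is again at most $5$.

\emph{Step 2. Proof of (ii).} If $L=2$, then $w_0=2$, $k_0=0$, and $h_0h_2>0$ by (H1). So there is no zero.

If $L=3$, then $N=4$. Either $k_0=0$ and $\mathcal I\subset\{0,3\}$, or $k_0=1$, $w_0=2$ and $h_1h_3>0$. In both cases there is at most one zero. There is at least one, since $b_1$ changes sign.

\emph{Step 3. Proof of (iii).} Prescribe $b_1=As^4$ and $\beta=\beta_0+Bs$, with $\beta_0>0$ and $AB<0$. Then $k_0=k_*=0$, and $h_0$ has the sign of $(\beta^2)'(0)=2\beta_0B$. So $h_p$ changes sign at least twice. By Step 1 it has exactly two zeros.

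\emph{Step 4. Five solutions.} By \eqref{rec}, two steps of the recurrence multiply the vector $(b^0_{2l},ib^0_{2l+1})$ by the rotation through the angle $\beta_0$, up to an error $O(\beta_0^2+\beta_0/l)$. Hence $ib_m^0=\sin(m\beta_0/2)+o(1)$ as $\beta_0\to0$, uniformly for odd $m\le10/\beta_0$.

Take $\beta_0$ small and $N$ odd with $N\beta_0$ close to $3\pi$. Then $ib^0_3>0>ib^0_{N-2}$. Put $L=2N+1$, and prescribe $b_1=As^L$ and $\beta=\beta_0+Bs^{N-3}$ by Lemma \ref{real} with $n=L+1$.

Here $d$ is imaginary, $k_0=1$, $w_0=N-2$, $k_*=N-4$ and $\xi_3\xi_{N-2}<0$. Choose $A$ with $A\xi_3<0$. Then $h_1,h_{k_*},h_L$ have alternating signs. Since the prescribed $b_1$ is odd and $\beta$ is even, $b_m(0)\in i^m\R$ for $m\le L+1$. As in the proof of Lemma \ref{dom}(b), this gives $e_0\ge\la_{L+1}>\la_{N-2}+\log2$.

For large $N$,
\[
\theta_1:=\frac{\la_3}{N+5}<\theta_2:=\frac{\la_{N-2}-\la_3}{N-5}<\log2.
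\]
By Lemma \ref{dom}(a), the only dominant index is $L$ for $\theta<\theta_1$, it is $k_*$ for $\theta_1<\theta<\theta_2$, and it is $1$ for $\theta_2<\theta<\log2$. These three indices are odd. Evaluating $h_p$ at $\pm e^{-\theta p}$, for one $\theta$ in each range, we find five changes of sign.
\end{proof}

\appendix
\section{Proof of Lemma \ref{univ}}\label{app}

Put $M=w_0+2$. By Lemmas \ref{types}(a) and \ref{dom}(a), $M\ge7$ is odd, $b_M^0=0$, $\Re d=0$, $L\ge N+2$ and $k_*-k_0=M-5$. After a reflection we may assume $\beta_0>0$. Write $b_m^0=r_m$ for even $m$ and $b_m^0=-ir_m$ for odd $m$, so that
\[
r_1=0,\qquad r_2=1,\qquad r_{m+1}=r_{m-1}+(-1)^m\beta_0\tfrac m{m+1}r_m.
\]
The sign assumption means $\xi_3\xi_{M-2}<0$, that is, $r_{M-2}<0$. Hence $r_{M-1}>0$.

\emph{Step 1. We have $\beta_0<2$.} Put $x=\beta_0^2$ and $f=(\varphi-\varphi(0))/\varphi'(0)$, and write $1/f(1/z)=z+\sum a_kz^{-k}$. The area theorem \cite{Du} states that $\sum k|a_k|^2\le1$. Since $b_m(0)=b_m^0$ for $m\le6$, we compute
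\[
a_1=-\tfrac13,\quad a_2=\tfrac{i\beta_0}6,\quad a_3=\tfrac x{10}-\tfrac4{45},\quad a_4=\tfrac{i\beta_0(2-x)}{15},\quad a_5=-\tfrac{x^2}{21}+\tfrac{191x}{1260}-\tfrac{44}{945}.
\]
The sum $\sum_{k\le5}k|a_k|^2$ is increasing for $x\ge4$ and exceeds $1.1$ at $x=4$.

\emph{Step 2. Location of $\beta_0$.} Each step of the recurrence is a shear of the vector $(r_{\rm even},r_{\rm odd})$, which starts at $(1,0)$. It turns this vector counterclockwise by an angle at most $\beta_0$. The total angle $\Theta_m$ reached with $r_m$ increases with $\beta_0$, and $\Theta_M$ is a positive multiple of $2\pi$. Thus $\beta_0\ge2\pi/(M-2)$.

For the parameter value $2$, the signs of $r_2,\dots,r_{13}$ are
\[
+,+,-,-,-,-,+,+,-,-,+,-.
\]
So $\Theta_7<2\pi$ and $\Theta_{13}<4\pi$. For the parameter values $1.7$ and $1.8$, $(r_8,r_9)$ is approximately $(0.61,-0.29)$ and $(1.06,0.34)$. Therefore $M\ge9$; if $M=9$, then $1.7<\beta_0<1.8$; and if $M=11$ or $13$, then $\beta_0<1.8$.

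\emph{Step 3. We have}
\begin{equation}\label{low}
r_{M-1}^2>\frac{16(1+2/\beta_0^2)}{M(M-2)}.
\end{equation}
If $M=9$, then $r_9=0$ gives $r_8=-\frac{9r_7}{8\beta_0}=\frac3{280}(197x-244-30x^2)>0.8$. The right side of \eqref{low} is less than $0.43$, so \eqref{low} holds.

Let $M\ge11$. The real numbers $P_m=i^mb_m^0$ satisfy $\frac{m+1}m(P_{m+1}+P_{m-1})=\beta_0P_m$. Put $\varkappa=1-\beta_0/2$ and $D_m=\frac{m+1}m(P_m^2+P_{m+1}^2)-\beta_0P_mP_{m+1}$. Then $D_1=2$ and
\[
D_{m+1}=D_m-\frac{P_m^2+P_{m+1}^2}{m(m+1)},\qquad D_m\ge\Big(\frac1m+\varkappa\Big)(P_m^2+P_{m+1}^2).
\]
So $mD_m/(1+m\varkappa)$ is nondecreasing. Taking $m=M-1$ and writing $n=M-2$, we obtain $\frac M2r_{M-1}^2\ge1+n\frac{2-\beta_0}{4-\beta_0}$. It suffices to check that the function
\[
1+n\,\frac{2-\beta_0}{4-\beta_0}-\frac8n\Big(1+\frac2{\beta_0^2}\Big),
\]
which is concave in $\beta_0$, is positive at the endpoints found above. At $\beta_0=2\pi/n$ it equals $1-\frac8n+n\big(\frac{n-\pi}{2n-\pi}-\frac4{\pi^2}\big)$. This exceeds $0.01$ for $n=9$, and the bracket is positive for $n\ge11$. At $\beta_0=1.8$ the function is positive for $n=9,11$. At $\beta_0=2$ it is positive for $n\ge13$.

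\emph{Step 4. We have $e_{k_0-2}=\la_{M+1}$.} Put $m=M+1$, $k=N-m=k_0-2$ and $\tilde\beta=\beta-\beta_0$. An induction in \eqref{flow}, with the properties listed in Section \ref{s41} and $L\ge N+2$, gives
\[
b_m=b_m^0-\frac4{m!}\Big(i\tilde\beta^{(m-3)}+\binom m2\beta_0\tilde\beta^{(m-4)}\Big)+O(s^{k+2}).
\]
Here $b_m^0=r_{M-1}$ is real and $\Im b_m=\eta s^k+O(s^{k+1})$ with $\eta\ne0$. Hence
\[
g_m'=2\eta\Big(\binom m2\beta_0r_{M-1}+\Im b_m'(0)\Big)s^k+O(s^{k+1}).
\]
We show that the bracket is not zero. Write $\log\frac{f(z)-f(z')}{z-z'}=\sum c_{nl}z^nz'^l$. Grunsky's inequalities \cite{Du} give $\sum_{n\ge1}nl|c_{nl}|^2\le1$ for each $l\ge1$. Take $l=m/2$. Differentiating along the curve $\varphi_s$ at $s=0$, where $\alpha=1$, we get
\[
c_{ll}'=2\big((l+1)c_{l+1,l}+i\beta_0lc_{ll}-(l-1)c_{l-1,l}\big).
\]
So $|c_{ll}'|\le2\sqrt{2+\beta_0^2}$ by the Cauchy-Schwarz inequality.

On the other hand, $c_{ll}-b_m/(m+1)$ is a polynomial in $b_1,\dots,b_{m-1}$, in which $b_{m-1}$ occurs only multiplied by $b_1$. Since $b_1(0)=0$ and $b_n'(0)=0$ for $n\le m-2$, we have $c_{ll}'(0)=b_m'(0)/(m+1)$. If the bracket vanished, we would obtain
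\[
r_{M-1}^2\le\frac{16(1+2/\beta_0^2)(M+2)^2}{M^2(M+1)^2}\le\frac{16(1+2/\beta_0^2)}{M(M-2)},
\]
contrary to \eqref{low}. So $g_m$ contributes to $h_k$, while $g_M$ does not, by Lemma \ref{types}(a). Since $\la_{M+1}<\la_2+\la_{M-2}$, the claim follows from (H4).

\emph{Step 5. Conclusion.} The point $(k_0,\la_{M-2})$ lies strictly above the segment joining $(k_0-2,\la_{M+1})$ and $(k_*,\la_3)$ if
\[
\Big(\frac{M+2}{M-1}\Big)^{(M-5)/2}<\frac{M-1}4.
\]
For $M=9$ this reads $121/64<2$. For $M\ge11$ it follows from $\frac32(1-\frac1t)<\log t$, which holds for $t=\frac{M-1}4\ge\frac52$. Hence $k_0$ is never dominant.\qed

\end{document}
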